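\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{conjecture}{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\begin{document}

\title[Extra divergence and exceptional sets]{The exceptional set in the\\ Duffin-Schaeffer theorem with extra divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W(\psi)$ be the set of $x\in\R/\Z$ for which $|nx-a|<\psi(n)$ has infinitely many coprime solutions. We show that the extra divergence condition
$$\textstyle\sum_{n}f\big(\frac{\psi(n)}{n}\big)\varphi(n)=\infty$$
controls the Hausdorff measure of the complement of $W(\psi)$, and that up to a logarithmic factor the critical dimension function is $r^2/f(r)$. For $f(r)=r^{1+\epsilon}$ the complement has dimension at most $1-\epsilon$, which is best possible. If in addition $\psi$ decays polynomially, we obtain an exact result in terms of capacity. In the opposite direction, we show that even with extra divergence the number of solutions can differ from its mean $\Psi$ by $\Psi^{1/2}(\log\Psi)^{3/2-o(1)}$ infinitely often, for almost all $x$.
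\end{abstract}

\maketitle

\section{Introduction}

We write $\T=\R/\Z$, $\|x\|$ for the distance from $x$ to $\Z$, and $e(x)=e^{2\pi ix}$. The letter $p$ is reserved for primes, and the arithmetical functions $\varphi,\mu,\omega,\tau$ have their usual meanings. Lebesgue measure is $\lambda$ and Hausdorff dimension is $\dim$. A dimension function is a continuous increasing function $h$ with $h(r)\to0$ as $r\to0$, and $\cH^h$ is the corresponding Hausdorff measure, defined using the radii of covering balls.

For $\psi:\N\to[0,\infty)$ put
$$
\E_n:=\{x\in\T:\ |nx-a|<\psi(n)\text{ for some $a$ coprime to }n\},\qquad
W(\psi):=\limsup_{n\to\infty}\E_n ,
$$
and let $X(\psi):=\T\setminus W(\psi)$ be the \emph{exceptional set}. Duffin and Schaeffer \cite{DS} conjectured that $\lambda(X(\psi))=0$ whenever $\sum\varphi(n)\psi(n)/n$ diverges. Haynes, Pollington and Velani \cite[Theorem 1]{HPV} reached this conclusion under the hypothesis
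\begin{equation}\label{div}
\sum_{n\in\N}f\Big(\frac{\psi(n)}{n}\Big)\varphi(n)=\infty ,
\end{equation}
where, for small $r$,
\begin{equation}\label{hpv}
f(r)=rL(r)^{-1/2},\qquad L(r):=\exp\Big(\frac{\log(1/r)}{\log\log(1/r)}\Big).
\end{equation}
The amount of extra divergence was reduced in \cite{BHHV} and \cite{ALMTZ}, and Koukoulopoulos and Maynard \cite{KM} then proved the conjecture itself. Asymptotic formulae for the number of solutions followed \cite{ABH,KMY}.

All of these results say only that $X(\psi)$ is Lebesgue null. Our aim is to determine how much smaller it must be when \eqref{div} holds. Call $f:[0,\infty)\to[0,\infty)$ \emph{admissible} if $f(0)=0$ and if, on some interval $(0,r_0]$, $f$ is positive and continuous, $f(r)/r$ is non-decreasing and $f(r)/r^2$ is non-increasing. Hypotheses on $f$ and $h$ will always concern small $r$ only.

\begin{theorem}\label{main}
Let $f$ be admissible and let $\psi:\N\to[0,\infty)$ satisfy \eqref{div}. Then $\cH^h(X(\psi))=0$ for every dimension function $h$ such that, for some $\delta\in(0,1)$,
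$$
{\rm(i)}\quad h(r)\ll\frac{r^2}{f(r)}\Big(\frac{f(r)}{r}\Big)^{\delta}
\qquad\text{or}\qquad
{\rm(ii)}\quad h(r)\ll\frac{r^2}{f(r)}\Big(\log\frac1r\Big)^{-2-\delta}.
$$
\end{theorem}

\noindent For the function \eqref{hpv} we may take $h(r)=rL(r)^c$ with any $c<1/2$; the theorem of \cite{HPV} is the case $c=0$. For $f(r)=r(\log 1/r)^{-a}$ with $a>0$ we may take $h(r)=r(\log 1/r)^b$ with any $b<a$. The choice $f(r)=h(r)=r$ is the theorem of \cite{KM}. Part (i) is deduced from the variance estimate in \cite{KMY}, while the proof of part (ii) is elementary. For powers we obtain the following.

\begin{corollary}\label{dimcor}
Let $0<\epsilon<1$. Then $\dim X(\psi)\le1-\epsilon$ whenever
\begin{equation}\label{pow}
\sum_{n\in\N}\Big(\frac{\psi(n)}{n}\Big)^{1+\epsilon}\varphi(n)=\infty .
\end{equation}
\end{corollary}

A more precise statement can be made in terms of energy integrals.

\begin{theorem}\label{cap}
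Let $0<\epsilon<1$ and suppose that \eqref{pow} holds. Then $\nu(W(\psi))=1$ for every Borel probability measure $\nu$ on $\T$ with
$$
\iint\frac{\log(1/\|x-y\|)}{\|x-y\|^{1-\epsilon}}\,d\nu(x)\,d\nu(y)<\infty .
$$
If $\psi(n)\ll n^{-\delta}$ for some $\delta>0$, the logarithm may be omitted; that is, $X(\psi)$ has zero $(1-\epsilon)$-capacity.
\end{theorem}

\noindent For example, if \eqref{pow} holds with $\epsilon>1-\log2/\log3$, then almost every point of the middle third Cantor set, with respect to its natural measure, lies in $W(\psi)$.

The next theorem shows that $r^2/f(r)$ is the correct threshold. In particular Corollary \ref{dimcor} is sharp, the two examples following Theorem \ref{main} fail for $c>1/2$ and for $b>a$, and the last assertion of Theorem \ref{cap} fails for every smaller order of kernel.

\begin{theorem}\label{sharp}
{\rm(a)} Let $f$ be admissible, with $f(r)/r\to0$ and $f(r)/r^2\to\infty$ as $r\to0$. Let $h$ be a dimension function such that $h(r)/r$ is non-increasing and $h(r)f(r)/r^2\to\infty$. Then some $\psi:\N\to[0,1/2]$ satisfies \eqref{div} and has $\cH^h(X(\psi))=\infty$.

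{\rm(b)} Let $0<\epsilon<1$, and let $\kappa\ge0$ be non-increasing on $(0,1/2]$ with $\kappa(r)=o(r^{\epsilon-1})$. Then there is a function $\psi$ satisfying \eqref{pow} and $\psi(n)\le n^{-(1-\epsilon)/3}$, and a probability measure $\nu$, such that $\nu(W(\psi))=0$ and $\iint\kappa(\|x-y\|)\,d\nu\,d\nu<\infty$.
\end{theorem}

The use of a mean square estimate to bound the dimension of an exceptional set is classical. It appears in the work of Erd\H os and Taylor \cite{ET} on uniform distribution; see \cite[Chapter 10]{Harman} for further results of this kind. The point here is that $\psi$ is arbitrary and the estimates are accurate enough to identify the dimension function.

Our last result concerns the number of solutions. For $\psi\le1/2$ let
$$
R(x,Q):=\#\{n\le Q:x\in\E_n\},\qquad
\Psi(Q):=\sum_{n\le Q}\lambda(\E_n)=\sum_{n\le Q}\frac{2\varphi(n)\psi(n)}{n}.
$$
When $\Psi\to\infty$, Koukoulopoulos, Maynard and Yang \cite{KMY} proved that $R=\Psi+O(\Psi^{1/2+\epsilon})$ almost everywhere, and that the exponent $1/2$ cannot be reduced. Independent events would obey the law of the iterated logarithm, and such a law is known in Khintchine's theorem for suitably regular $\psi$ (see \cite{Hauke}). For pairwise independent events the method of G\'al and Koksma \cite{GK} gives only $O(\Psi^{1/2}(\log\Psi)^{3/2+\epsilon})$. We show that the sets $\E_n$ can behave essentially as badly as this, even with extra divergence.

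\begin{theorem}\label{omega}
There is a function $\psi:\N\to[0,1/2]$, satisfying \eqref{pow} with $\epsilon=1$, such that for almost all $x$
$$
\limsup_{Q\to\infty}\frac{|R(x,Q)-\Psi(Q)|}{\Psi(Q)^{1/2}(\log\Psi(Q))^{3/2}(\log\log\Psi(Q))^{-1/2}}=\infty .
$$
\end{theorem}

\noindent The sharpness of the G\'al-Koksma lemma for abstract sequences of functions is treated in \cite{Lee}. In Theorem \ref{omega} both the events and their order are dictated by the arithmetic.

\section{Preliminaries for Theorems \ref{main} and \ref{cap}}

We need two bounds for the part of $\T$ left uncovered by finitely many $\E_n$. The first rests on \cite[Theorem 2]{KMY}, which states that, uniformly in $Q$ and in $\psi:\N\to[0,1/2]$,
\begin{equation}\label{kmy}
\int_\T\big(R(x,Q)-\Psi(Q)\big)^2dx\le\Psi(Q)+O_\epsilon\big(\Psi(Q)^{1+\epsilon}\big).
\end{equation}

\begin{lemma}\label{unc}
Let $\psi:\N\to[0,\infty)$ have finite support and let $\Psi:=\sum2\varphi(n)\psi(n)/n\ge1$. Then $\lambda(\T\setminus\bigcup\E_n)\ll_\epsilon\Psi^{-1+\epsilon}$ for $0<\epsilon\le1/2$.
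\end{lemma}

\begin{proof}
Let $M$ be a product of distinct primes, each exceeding $2\max\psi$ and every element of the support of $\psi$, with $\varphi(M)\le M/2$. For $n$ in the support and each proper divisor $d$ of $M$ set $\psi'(nd):=\psi(n)d/M\le1/2$, and let $\psi'$ vanish elsewhere. If $x$ lies in the set $\E_{nd}$ attached to $\psi'$, then $Mx\in\E_n$. The sum $\Psi$ attached to $\psi'$ is $(1-\varphi(M)/M)\Psi\ge\Psi/2$. Since $x\mapsto Mx$ preserves $\lambda$, the lemma follows from \eqref{kmy} for $\psi'$ and Chebyshev's inequality.
\end{proof}

The second bound comes from a large sieve inequality for the Ramanujan sums $c_n(k):=\sum_{a\bmod n,\,(a,n)=1}e(ak/n)$. We say that $G=\sum_{n\le Q}a_nc_n$ has \emph{level} $Q$, and write $\|G\|_*^2:=\sum\varphi(n)|a_n|^2$.

\begin{lemma}\label{sieve}
Let $G$ have level $Q$ and let $K\ge2$. Then
\begin{equation}\label{ls1}
\sum_{1\le k\le K}\frac{|G(k)|^2}{k}\ll\|G\|_*^2\log(KQ).
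\end{equation}
If $Q\le K^{1-\delta}$ with $0<\delta<1$, then
\begin{equation}\label{ls2}
\sum_{1\le k\le K}|G(k)|^2\ll_\delta K\|G\|_*^2 .
\end{equation}
\end{lemma}

\begin{proof}
The periodic function $|G|^2$ has mean value $\|G\|_*^2$. For $k\le K$ consider the integers $km$ where $m$ has no prime factor up to $KQ$. By Mertens' theorem they have density $\gg1/(k\log KQ)$. These sets are disjoint for distinct $k$, and $G(km)=G(k)$. This proves \eqref{ls1}.

For \eqref{ls2}, let $\Lambda$ be the least number such that $(\sum_{k\le K}|G(k)|^2)^{1/2}\le\Lambda K^{1/2}\|G\|_*$ for all $G$ of level $Q$. We shall show that $\Lambda\le\Lambda/2+O_\delta(1)$. Let $A=A(\delta)$ be a large constant and put
$$
s:=A/\log K,\qquad \gamma(m):=\prod_{p\mid m}(1-p^{-s}).
$$
By \eqref{ls1} we may assume that $K$ is large in terms of $A$. Since $\gamma(p)\le\min(1,s\log p)$, Mertens' estimates give
\begin{equation}\label{Sigma}
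\Sigma:=\sum_{m\le K}\frac{\gamma(m)\delta^{-\omega(m)}}{\varphi(m)}
\le\exp\Big(\frac4\delta\sum_{p\le K}\frac{\gamma(p)}p\Big)\ll_\delta A^{4/\delta}.
\end{equation}

As in Selberg's sieve, we can write $G(k)=\sum_{d\mid k}\xi_d$, where $\xi_d=d\sum_m\mu(m)a_{dm}$ and $a_n=\sum_{d:\,n\mid d}\xi_d/d$. Define $G^*(k):=\sum_{d\mid k}d^s\xi_d$. Then
$$
G^*=\sum_{n\le Q}b_nc_n,\qquad b_n=\sum_m(nm)^s\gamma(m)a_{nm}.
$$
By the Cauchy-Schwarz inequality,
$$
|b_n|^2\le Q^{2s}\,\Sigma\,\sum_m\gamma(m)\delta^{\omega(m)}\varphi(m)|a_{nm}|^2 .
$$
Now $\varphi(n)\varphi(m)\le\varphi(nm)$, and
$\sum_{m\mid l}\gamma(m)\delta^{\omega(m)}\le\prod_{p^v\| l}(1+\delta sv\log p)\le l^{\delta s}$. Hence
$$
\|G^*\|_*^2\le\Sigma\,Q^{(2+\delta)s}\|G\|_*^2\le\Sigma\,e^{(2-\delta)A}\|G\|_*^2 .
$$
In view of \eqref{Sigma} we can fix $A$ so that
\begin{equation}\label{contract}
\|G^*\|_*\le\tfrac14e^A\|G\|_* .
\end{equation}

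For $d\mid k$, M\"obius inversion gives $\sum_{l:\,d\mid l\mid k}l^{-s}\gamma(k/l)=d^{-s}$. Thus the weights $l^{-s}\gamma(k/l)$, for $l\mid k$, have sum $1$, and
\begin{equation}\label{thin}
G(k)=k^{-s}G^*(k)+E(k),\qquad E(k):=\sum_{l\mid k,\ l<k}l^{-s}\gamma(k/l)G^*(l).
\end{equation}
For $2\le Y\le K$, writing $\log m=\sum_{p^v\|m}\log p^v$ shows that
$$
\sum_{m\le Y}\gamma(m)\log m\le s\log Y\sum_{m\le Y}\gamma(m)\sum_{p^v\le Y/m}\log p^v\ll\Sigma\,sY\log Y .
$$
Summing over dyadic ranges gives $\sum_{2\le m\le Y}\gamma(m)\ll_\delta sY$. So, by the Cauchy-Schwarz inequality, \eqref{ls1} and \eqref{contract},
$$
\sum_{k\le K}|E(k)|^2\le\sum_{l\le K}|G^*(l)|^2\sum_{2\le m\le K/l}\gamma(m)
\ll_\delta sK\sum_{l\le K}\frac{|G^*(l)|^2}{l}\ll_\delta K\|G\|_*^2 .
$$
The terms $k\le K/\log K$ contribute $O(K\|G\|_*^2)$ to \eqref{ls2}, by \eqref{ls1}. For the remaining $k$ we use \eqref{thin}, where now $k^{-s}\le2e^{-A}$. As $G^*$ has level $Q$, we obtain
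$$
\Big(\frac1K\sum_{k\le K}|G(k)|^2\Big)^{1/2}\le2e^{-A}\Lambda\|G^*\|_*+O_\delta(\|G\|_*)
\le\big(\Lambda/2+O_\delta(1)\big)\|G\|_* ,
$$
as required.
\end{proof}

From now on let $\chi(t):=\max(0,1-2|t|)$. Its Fourier transform satisfies $0\le\widehat\chi\le\widehat\chi(0)=1/2$ and $\widehat\chi(t)\ll t^{-2}$. For $K\ge1$, Poisson summation gives
\begin{equation}\label{poisson}
\sum_{k\in\Z}\widehat\chi(k/K)e(kx)=K\chi(K\|x\|).
\end{equation}

\begin{lemma}\label{cover}
Let $K\ge2$, and let $S$ be a nonempty set of integers $n\le K^2$ with $\psi(n)/n\ge1/K$. Put $\Phi:=\sum_{n\in S}\varphi(n)$. Then $U:=\T\setminus\bigcup_{n\in S}\E_n$ can be covered by $O(K^2\Phi^{-1}\log K)$ balls of radius $1/K$. If $\max S\le K^{1-\delta}$, then $O_\delta(K^2\Phi^{-1})$ balls suffice.
\end{lemma}

\begin{proof}
The function
$$
F(x):=\sum_{n\in S}\ \sum_{a\bmod n,\ (a,n)=1}\chi(K\|x-a/n\|)
$$
vanishes on the $1/(2K)$-neighbourhood $U'$ of $U$. Its Fourier coefficients are $K^{-1}\widehat\chi(k/K)G(k)$, where $G=\sum_{n\in S}c_n$. So its mean is $\Phi/(2K)$ and, by \eqref{ls1}, its variance is
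$$
\ll K^{-2}\sum_{j\ge0}2^{-4j}\sum_{1\le k\le2^jK}|G(k)|^2\ll\Phi K^{-1}\log K .
$$
Chebyshev's inequality gives $\lambda(U')\ll K\Phi^{-1}\log K$. A maximal $1/K$-separated subset of $U$ has at most $K\lambda(U')$ points, and this proves the first claim. For the second, use \eqref{ls2} in place of \eqref{ls1}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{cap}}

An interval of length $Y$ contains $Y\varphi(n)/n+O(\tau(n))$ integers coprime to $n$. Hence $\E_n=\T$ if $n$ is large and $\psi(n)>n^{1/2}$. If this happens infinitely often then $X(\psi)$ is empty. So, after setting finitely many values of $\psi$ to zero, we may assume that
$$
\Delta_n:=\psi(n)/n\le\min(n^{-1/2},r_0)\qquad\text{for all }n.
$$
The set $X(\psi)$ is the union of the compact sets $\T\setminus\bigcup_{n\ge n_0}\E_n$. Fix a nonempty set $U$ of this form. It suffices to show that $\cH^h(U)=0$, or that $\nu(U)=0$, as the case may be.

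\emph{Step 1: Theorem \ref{main}\,(i).} Put $g(r):=r/f(r)$. If $g$ is bounded near $0$ then $h(r)\ll r$, while $\lambda(U)=0$ by Lemma \ref{unc}. Otherwise choose $r_j\downarrow0$ with $g(r_j)=2^j$ for all large $j$, and consider the finite sets
$$
S_j:=\{n\ge n_0:\ r_{j+1}<\Delta_n\le r_j\}.
$$
On $S_j$ we have $f(\Delta_n)\le2^{-j}\Delta_n$. By \eqref{div}, there are therefore infinitely many $j$ with $\sum_{n\in S_j}\varphi(n)\Delta_n\ge2^j/j^2$. The $r_{j+1}/2$-neighbourhood of $U$ misses the sets $\E_n$, $n\in S_j$, attached to $\psi/2$. By Lemma \ref{unc} it has measure $\ll(2^j/j^2)^{-1+\delta/2}$ for these $j$. Hence $U$ is covered by $\ll r_{j+1}^{-1}(2^j/j^2)^{-1+\delta/2}$ balls of radius $r_{j+1}$. Since $h(r_{j+1})\ll r_{j+1}2^{j(1-\delta)}$, the sum of $h$ over this cover tends to zero.

\emph{Step 2: Theorem \ref{main}\,(ii).} Let $K$ run over large powers of $2$. Let $\cN_K$ be the least number of balls of radius $1/K$ which cover $U$, and let $\Phi_K$ be the sum of $\varphi(n)$ over those $n\ge n_0$ with $1/K\le\Delta_n<2/K$. For such $n$ we have $n\le K^2$ and $f(\Delta_n)\le4f(1/K)$. Thus $\sum_K\Phi_Kf(1/K)=\infty$, and Lemma \ref{cover} gives
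\begin{equation}\label{master}
\sum_K\frac{K^2f(1/K)\log K}{\cN_K}=\infty .
\end{equation}
On the other hand, (ii) implies that $\sum_KK^2f(1/K)h(1/K)\log K<\infty$. It follows that $\liminf\cN_Kh(1/K)=0$, so $\cH^h(U)=0$.

\emph{Step 3: Theorem \ref{cap}.} Partition $U$ into $\cN_K$ Borel sets of diameter at most $2/K$. By the Cauchy-Schwarz inequality,
$$
(\nu\times\nu)\{(x,y):\|x-y\|\le2/K\}\ge\nu(U)^2/\cN_K .
$$
Multiplying by $K^{1-\epsilon}\log K$ and summing over $K$, we find that
$$
\nu(U)^2\sum_K\frac{K^{1-\epsilon}\log K}{\cN_K}\ll\iint\frac{\log(1/\|x-y\|)}{\|x-y\|^{1-\epsilon}}\,d\nu\,d\nu .
$$
By \eqref{master} with $f(r)=r^{1+\epsilon}$, this forces $\nu(U)=0$. If $\psi(n)\ll n^{-\delta}$, the integers counted by $\Phi_K$ satisfy $n\ll K^{1/(1+\delta)}$. The second part of Lemma \ref{cover} then gives \eqref{master} without the logarithm, and the same argument applies. \hfill$\Box$

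\section{Proof of Theorem \ref{sharp}}

In part (b) take $f(r)=r^{1+\epsilon}$. The construction uses the repulsion between fractions with different denominators.

\emph{Step 1: a single block.} Let $N$ be a large power of $2$. Choose $\rho$ with $f(\rho)/\rho^2=N^3$, and put $M:=\lfloor1/(2N^2\rho)\rfloor$. As $N\to\infty$ we have $\rho\to0$ and $N^3\rho=f(\rho)/\rho\to0$, so $M/N\to\infty$. Set
$$
\psi(Nm):=Nm\rho\le\frac1{2N}\qquad(N<m\le M).
$$
The contribution of these values to \eqref{div} is at least
$$
f(\rho)\varphi(N)\sum_{N<m\le M}\varphi(m)\gg f(\rho)NM^2\gg1 .
$$
In case (b) we have $N=\rho^{-(1-\epsilon)/3}$ and $Nm\le1/\rho$, so $\psi(n)\le n^{-(1-\epsilon)/3}$ on the block.

Let $C\subset\T$ consist of the points $b/(Nq)$ with $b\in\Z$ and $1\le q\le N$. This set is $N^{-3}$-separated and $1/N$-periodic, with $\sum_{q\le N}\varphi(q)\ge N^2/4$ points in each period. If $(a,Nm)=1$ and $N<m\le M$, then $a/m\ne b/q$, so
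$$
\Big|\frac a{Nm}-\frac b{Nq}\Big|\ge\frac1{N^2M}\ge2\rho .
$$
Thus the closed arcs of radius $\rho$ centred on $C$, which are disjoint, miss every $\E_{Nm}$.

\emph{Step 2: a Cantor set.} Let $\psi$ be made up of such blocks for a rapidly increasing sequence $N_1,N_2,\dots$, and let it vanish elsewhere. Then \eqref{div} holds. Regard $\T$ as the single arc of level $0$, with $\rho_0=1/2$. The arcs of level $i$ are the arcs of radius $\rho_i$ centred on $C_i$ that lie inside an arc of level $i-1$. If $N_i$ is large, each arc of level $i-1$ contains at least $\rho_{i-1}N_i^3/4$ of them.

Sharing mass equally at each level produces a probability measure $\nu$ on a compact subset of $X(\psi)$. An arc of level $i$ has mass at most $\nu_i$, where $\nu_0=1$ and
\begin{equation}\label{mass}
\nu_i:=\frac{4\nu_{i-1}}{\rho_{i-1}N_i^3}=\frac{4\nu_{i-1}}{\rho_{i-1}}\cdot\frac{\rho_i^2}{f(\rho_i)} .
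\end{equation}
A ball $B$ of radius $r\in[\rho_i,\rho_{i-1})$ meets at most $1+4rN_i^3$ arcs of level $i$, so
\begin{equation}\label{ball}
\nu(B)\le\nu_i+16r\,\nu_{i-1}/\rho_{i-1}.
\end{equation}

In case (a), \eqref{mass} allows us to choose $N_i$ so large that $\nu_i\le h(\rho_i)/i$. Since $h$ increases and $h(r)/r$ does not, \eqref{ball} gives $\nu(B)\le17h(r)/(i-1)$ for $i\ge2$. Hence $\cH^h(X(\psi))=\infty$ by the mass distribution principle.

In case (b), split the energy integral into dyadic ranges $r/2<\|x-y\|\le r$ and apply \eqref{ball}. The terms involving $\nu_i$ contribute
$$
\ll\nu_i\sum_{r\ge\rho_i}\kappa(r/2)+\frac{\nu_i}{\rho_i}\sum_{r<\rho_i}r\kappa(r/2)=o(\nu_i\rho_i^{\epsilon-1})\qquad(N_i\to\infty),
$$
where $r$ runs over negative powers of $2$. By \eqref{mass}, $\nu_i\rho_i^{\epsilon-1}$ does not depend on $N_i$. So this contribution can be made less than $2^{-i}$. As $\nu$ has no atoms, the energy is finite. \hfill$\Box$

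\section{Rearranged trigonometric sums}

We now turn to Theorem \ref{omega}. We first construct trigonometric sums with large partial sums, and then show that $R-\Psi$ can imitate any such sum, whatever the order of its frequencies.

The first lemma is an example of Menshov's type \cite{Menshov}. Karagulyan \cite{Kar} showed that the maximal partial sum operator of $J$ rearranged exponentials can have $L^2$ norm $\gg\log J$ and weak $L^2$ norm $\gg(\log J)^{1/2}$. We need a weak type bound of size almost $\log J$, with bounded coefficients. We use functions that are constant on the lines through the origin of a finite plane, a device familiar from Dillon's bent functions \cite{Dillon}.

\begin{lemma}\label{trig}
There is an absolute constant $c>0$ with the following property. Let $i$ be large and $1\le H\le i^2$. Then there are distinct integers $m_1,\dots,m_J$ and weights $w_j\in[0,1]$ with $\sum w_j\le2^i$, such that
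$$
\max_{t\le J}\Big|\sum_{j\le t}w_je(m_jx)\Big|>c\,\frac{i}{\log i}\,(2^iH)^{1/2}
$$
on a subset of $\T$ of measure at least $c/H$.
\end{lemma}

\begin{proof}
Let $k:=\lfloor i/(10\log i)\rfloor$. Take distinct primes $p_1,\dots,p_{k-1}\in[k,i^2]$; their product is at most $e^{i/5}$. By Bertrand's postulate there is a prime $p_k>i^2$ such that $q:=p_1\cdots p_k$ satisfies $2^{i-2}\le Hq^2\le2^i$. For $s\in\Z/q\Z$ let $s_j\in\{0,\dots,p_j-1\}$ be its residue modulo $p_j$. Order $\Z/q\Z$ lexicographically by $(s_1,\dots,s_k)$, and denote this order by $\prec$.

If $\mathbf m\in\Z^2$ is congruent to $(b,bs)$ modulo $q$, with $b$ a unit, we call $s$ the \emph{slope} of $\mathbf m$ and put $a(\mathbf m):=\prod_je(s_j/p_j)$. For all other $\mathbf m$ put $a(\mathbf m):=0$. Let $\mathbf y=(-du,d)\in(\Z/q\Z)^2$ with $d$ a unit. The sum of $e(\mathbf m\cdot\mathbf y/q)$ over the $\mathbf m\bmod q$ of slope $s$ is
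$$
c_q(s-u)=q\prod_j\big(1_{s_j=u_j}-1/p_j\big).
$$
Classify the slopes $s\prec u$ by the first index $j$ with $s_j\neq u_j$. Each index $l<j$ contributes a factor $(1-1/p_l)e(u_l/p_l)$, and summation over $s_l$ for $l>j$ contributes $e(u_l/p_l)$. Therefore
\begin{equation}\label{lex}
\Big|\sum_{\substack{\mathbf m\bmod q\\ {\rm slope}\,\prec\, u}}a(\mathbf m)e(\mathbf m\cdot\mathbf y/q)\Big|
=q\,\Big|\sum_{j=1}^k\ \prod_{l<j}\Big(1-\frac1{p_l}\Big)\cdot\frac1{p_j}\sum_{v=1}^{u_j}e(-v/p_j)\Big| .
\end{equation}
The products on the right, and also $\varphi(q)/q$, are at least $(1-1/k)^k\ge1/4$. For $0\le u<p$ the quantity
$$
\frac1p\sum_{v=1}^u\sin\frac{2\pi v}p=\frac{\sin(\pi u/p)\sin(\pi(u+1)/p)}{p\sin(\pi/p)}
$$
lies in $[0,1]$, and its mean over $u$ is $\cot(\pi/p)/(2p)\gg1$. Taking imaginary parts, we see that \eqref{lex} is $\gg kq$ for $\gg q^2$ values of $\mathbf y$.

To pass to $\T^2$, give $\mathbf m=(m',m'')\in\Z^2$ the weight $w(\mathbf m):=\widehat\chi(m'/(Hq))\,\widehat\chi(m''/q)\in[0,1]$. By \eqref{poisson} these weights have sum $Hq^2$. Moreover, if $a'$ is any function on $(\Z/q\Z)^2$ and $A(\mathbf y):=\sum_{\mathbf m\bmod q}a'(\mathbf m)e(\mathbf m\cdot\mathbf y/q)$, then Fourier inversion and \eqref{poisson} give
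$$
\sum_{\mathbf m\in\Z^2}w(\mathbf m)a'(\mathbf m)e(\mathbf m\cdot\mathbf x)
=H\sum_{\mathbf y\bmod q}A(\mathbf y)\,\chi\big(Hq\|x_1-y_1/q\|\big)\chi\big(q\|x_2-y_2/q\|\big).
$$
When $\|x_1-y_1/q\|\le1/(4Hq)$ and $\|x_2-y_2/q\|\le1/(4q)$, only the term $\mathbf y$ survives, and the sum has modulus at least $H|A(\mathbf y)|/4$. Hence
$$
\max_u\Big|\sum_{{\rm slope}\,\prec\, u}w(\mathbf m)a(\mathbf m)e(\mathbf m\cdot\mathbf x)\Big|\gg kHq\gg\frac i{\log i}(2^iH)^{1/2}
$$
on a subset of $\T^2$ of measure $\gg1/H$.

This remains true, with different constants, if we keep only finitely many $\mathbf m$, discarding total weight at most $1$. It also remains true when $a$ is replaced by a suitable one of the positive and negative parts of ${\rm Re}\,a$ and ${\rm Im}\,a$. List the frequencies in order of slope. We now have a finite sum with weights in $[0,1]$ whose maximal partial sum is of the required size on an open set of measure $\gg1/H$. Finally put $\mathbf x=(x,Bx)$ for a large integer $B$. The frequencies $m'+Bm''$ are then distinct, and the curves $(x,Bx)$ equidistribute in $\T^2$ as $B\to\infty$.
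\end{proof}

The next construction places $\psi$ on the divisors of a few integers, as in the counterexample of \cite{DS}. The sizes of the divisors let us prescribe the order of summation.

\begin{lemma}\label{embed}
Let $m_1,\dots,m_J$ be distinct integers, let $w_j\in[0,1]$ and $V:=\sum w_j$, and let $T\ge100(V+1)^{1/2}$. Put $S_t(x):=\sum_{j\le t}w_je(m_jx)$, and suppose that $\max_t|S_t|>T$ on a set of measure $\eta>0$. Then there is a finitely supported $\psi:\N\to[0,1/2]$ with $\sum\lambda(\E_n)\le V+3$ and
$$
\lambda\big\{x:\ \max_Q|R(x,Q)-\Psi(Q)|\ge T/50\big\}\ge\eta/4 .
$$
\end{lemma}

\begin{proof}
\emph{Step 1: the function $\psi$.} Let $z$ be a large integer exceeding all $|m_j-m_{j'}|$ and $24J^2/\eta$. Choose finite sets $\cP_1,\dots,\cP_J$ of primes greater than $z$ with
$$
\min\cP_j>2\max\cP_{j+1},\qquad 1\le\sum_{p\in\cP_j}\frac1p\le1+\frac1z .
$$
For $p\in\cP_j$ let $\pi_p:=p^{-1}\prod_{p'\in\cP_j\setminus\{p\}}(1-1/p')$, and let $\sigma_p$ be the sum of $\pi_{p'}$ over $p'\in\cP_j$ with $p'\le p$. The sum of $\pi_p$ over $\cP_j$ tends to $1/e$ as $z\to\infty$, so we may assume that it exceeds $1/3$. Define $\beta_p\in[0,1/2]$ by requiring that $\|u\|<\beta_p$ if and only if $\frac13w_j\cos^2\pi u>\sigma_p$. Since $\pi_p\le1/z$,
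\begin{equation}\label{layers}
\Big|\sum_{p\in\cP_j}\pi_p1_{\|u\|<\beta_p}-\frac{w_j}6(1+\cos2\pi u)\Big|\le\frac1z\qquad(u\in\T).
\end{equation}

Let $Z:=z!$ and let $\Pi$ be the product of all the chosen primes. Choose $N$ with $N\equiv1\pmod Z$ and $N\equiv-m_jZ\pmod p$ for all $j$ and all $p\in\cP_j$. For a large integer $D$ put
$$
n_j:=N+m_jZ+\Pi ZD,\qquad \psi(n_j/p):=\beta_p/p\quad(p\in\cP_j),
$$
and let $\psi$ vanish elsewhere. The ratios $n_j/n_{j'}$ tend to $1$ as $D\to\infty$. So all the denominators with index $j$ precede all those with index $j+1$.

\emph{Step 2: unwanted prime factors.} Let $a_j(x)$ be the integer nearest to $n_jx$; it is uniformly distributed modulo $n_j$. We have $x\in\E_{n_j/p}$ if and only if $\|n_jx\|<\beta_p$ and $(a_j,n_j)=p$. Let $X_j$ be the indicator of the event that exactly one $p\in\cP_j$ divides $a_j$, and that $\|n_jx\|<\beta_p$ for this $p$.

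The only primes dividing both $n_j$ and $\Pi Z$ are those in $\cP_j$. Hence $X_j=\sum_{p\in\cP_j}1_{\E_{n_j/p}}$ for every $j$, outside a set of measure at most
$$
\sum_j\Big(\sum_{p\in\cP_j}\frac1{p^2}+\sum_{p\mid n_j,\ p\nmid\Pi Z}\frac1p\Big).
$$
The first inner sum is at most $1/z$. The mean of the second over $D\le Y$ is at most $1/z+O(Y^{-1}\log\log Y)$. So there are arbitrarily large $D$ for which the total is at most $3J/z$, and we use only such $D$. Replacing the true counts by the $X_j$ then affects a set of measure at most $\eta/8$, and changes the mean of each partial sum by at most $3J^2/z\le1$.

\emph{Step 3: the limit $D\to\infty$.} For $(x,y)\in\T^2$ and $p\in\cP_j$ set
$$
u_j:=(N+m_jZ)x+\Pi y,\qquad v_p:=\frac{N+m_jZ}p\,x+\frac\Pi p\,y .
$$
Let $Y_j(x,y)$ be the indicator of the event that $\|v_p\|<1/(2p)$ for exactly one $p\in\cP_j$, and that $\|u_j\|<\beta_p$ for this $p$. Then $X_j(x)=Y_j(x,ZDx)$ almost everywhere. The level sets of the $Y_j$ are finite unions of polygons. So, as $D\to\infty$, the joint distribution of the $X_j$ tends to that of the $Y_j$ on $\T^2$.

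Condition on $x$ and $\Pi y$. This fixes the $u_j$ and leaves $y$ uniformly distributed on a coset of $\Pi^{-1}\Z/\Z$. By the Chinese Remainder Theorem the $v_p$ are then independent, each uniform on a coset of $p^{-1}\Z/\Z$. Thus, almost surely, the $Y_j$ are conditionally independent, with conditional means
$$
\sum_{p\in\cP_j}\pi_p1_{\|u_j\|<\beta_p}.
$$
Write $u_j=m_jZx+\theta$ with $\theta:=Nx+\Pi y$, which is uniform and independent of $x$. By \eqref{layers}, the conditional mean of $\sum_{j\le t}(Y_j-\mathbb EY_j)$ differs from $\frac16{\rm Re}\,(e(\theta)S_t(Zx))$ by at most $2J/z\le1$. The conditional variance is at most $V+1$.

With probability $\eta$ there is a $t=t(x)$ with $|S_t(Zx)|>T$. For two thirds of all $\theta$ we then have $|{\rm Re}\,(e(\theta)S_t(Zx))|\ge T/2$. By Chebyshev's inequality, with conditional probability at least $3/4$ the sum lies within $2(V+1)^{1/2}\le T/50$ of its conditional mean. So, with probability at least $\eta/2$,
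$$
\max_t\Big|\sum_{j\le t}(Y_j-\mathbb EY_j)\Big|\ge\frac T{12}-1-\frac T{50}\ge\frac T{20}.
$$
Since $T/20-2\ge T/50$ and $\sum\mathbb EY_j\le V+1$, the lemma follows from Step 2 on taking $D$ large.
\end{proof}

\subsection{Proof of Theorem \ref{omega}}

For large $i$, apply Lemmas \ref{trig} and \ref{embed} with $H=H_i:=i\log i\log\log i$. We obtain a finitely supported function $\psi_i$ with $\sum\lambda(\E_n)\le2^{i+1}$, and a set $G_i$ of measure $\gg1/H_i$ on which the counting function of $\psi_i$ differs from its mean, for some $Q$, by
\begin{equation}\label{dev}
\gg2^{i/2}\,i^{3/2}(\log i)^{-1/2}(\log\log i)^{1/2}.
\end{equation}

We build $\psi$ from successive blocks with disjoint ranges. Block $i$ is given by $\psi(P_in):=\psi_i(n)$, where the prime $P_i$ is large in terms of $\psi_i$ and of everything chosen earlier. The set $\E_{P_in}$ is contained in the preimage under $x\mapsto P_ix$ of the set $\E_n$ attached to $\psi_i$, and has relative measure $1-1/P_i$ in it. We can therefore ensure that, outside a set of measure $2^{-i}$, the deviation \eqref{dev} occurs within block $i$ for all $x$ in
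$$
A_i:=\{x:\ P_ix\in G_i\}.
$$
For any fixed measurable sets $A$ and $G$ we have $\lambda(A\cap\{x:Px\in G\})\to\lambda(A)\lambda(G)$ as $P\to\infty$. So we can also ensure that $\lambda(A_i\cap A_j)\le(1+1/i)\lambda(A_i)\lambda(A_j)$ for all earlier blocks $j$.

Use consecutive indices $i$ until the sum of the $1/H_i$ has increased by $1$. Then put $\psi=1/2$ on an interval $(Y,2Y]$ further out; this contributes $\gg1$ to \eqref{pow} with $\epsilon=1$. Resume at a larger index $i$, with $2^i$ exceeding the value of $\Psi$ reached so far, and repeat. In this way \eqref{pow} holds with $\epsilon=1$, the series $\sum\lambda(A_i)$ diverges, and $\Psi\ll2^i$ throughout block $i$.

Since this series diverges, \cite[Lemma 2.3]{Harman} gives
$$
\lambda(\limsup A_i)\ge\limsup_{I\to\infty}\frac{\big(\sum_{i\le I}\lambda(A_i)\big)^2}{\sum_{i,j\le I}\lambda(A_i\cap A_j)}=1 ,
$$
the sums being over the indices used. Almost every $x$ lies in only finitely many of the discarded sets of measure $2^{-i}$. Hence, for almost every $x$, the function $R(x,\cdot)-\Psi$ changes by the amount \eqref{dev} within infinitely many blocks. At one end of each such change its absolute value is at least half as large, while $\Psi\ll2^i$. The theorem follows. \hfill$\Box$

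\section{Concluding comments}

Theorems \ref{cap} and \ref{sharp}(b) match exactly when $\psi$ decays polynomially. For general $\psi$ they are a logarithm apart, and we have not been able to close this gap. The argument of \S3 would close it given the following endpoint form of Lemma \ref{unc}.

\begin{conjecture}
There is an absolute constant $C$ such that, for every finitely supported $\psi$,
$$
\lambda\Big(\T\setminus\bigcup_n\E_n\Big)\sum_n\frac{\varphi(n)\psi(n)}n\le C .
$$
\end{conjecture}

\noindent The blocks in \S4 keep the left side bounded below while the sum tends to infinity, so no better order of decay is possible. A set of zero $(1-\epsilon)$-capacity may still have positive $(1-\epsilon)$-dimensional measure, so even this conjecture would leave a boundary case between Theorems \ref{main} and \ref{sharp}.

\begin{problem}
Let $0<\epsilon<1$. Does \eqref{pow} imply that $X(\psi)$ has zero $(1-\epsilon)$-dimensional Hausdorff measure?
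\end{problem}

Finally, Theorem \ref{omega} is a lower bound only, and we do not know whether its exponent is the true one.

\begin{problem}
Is $R(x,Q)=\Psi(Q)+O\big(\Psi(Q)^{1/2}(\log\Psi(Q))^{3/2+\epsilon}\big)$ almost everywhere, for every $\psi:\N\to[0,1/2]$ with $\Psi\to\infty$?
\end{problem}

\end{document}
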